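\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\M}{\bar M}
\newcommand{\FU}{\mathbf{U}}
\newcommand{\FH}{\mathbf{H}}
\newcommand{\FW}{\mathbf{W}}
\newcommand{\FV}{\mathbf{V}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fu}{\mathbf{u}}
\newcommand{\Fh}{\mathbf{h}}
\newcommand{\Ff}{\mathbf{f}}
\newcommand{\Fm}{\mathbf{m}}
\newcommand{\Fe}{\mathbf{e}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
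\newcommand{\hph}{\hat\phi}
\newcommand{\hps}{\hat\psi}
\newcommand{\nx}{\nabla_{\!x,y}}
\newcommand{\Dx}{\Delta_{x,y}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Steady MHD boundary layers: a short proof]{A short proof of the Sobolev stability of Prandtl expansions for steady MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Yang and Zhang proved that shear flows of Prandtl type are stable solutions of the two-dimensional steady MHD system, near a no-slip and perfectly conducting wall, when the magnetic field dominates the velocity. We give a short self-contained proof of their theorem. An explicit corrector for one test function closes the linear $L^2$ estimate without any weight. The weighted bounds then reduce to a scalar equation with constant coefficients, where a single multiplier suffices. The argument also relaxes the condition on the period and lowers the logarithmic loss.
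\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\T_\varrho=\R/(2\pi\varrho)\mathbb Z$ and $\Omega=\T_\varrho\times\R_+$. We study the steady incompressible MHD system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\FU\cdot\nx\FU-\FH\cdot\nx\FH+\nx P-\mu\vep\Dx\FU=\FF_\FU,\\
&\FU\cdot\nx\FH-\FH\cdot\nx\FU-\ka\vep\Dx\FH=\FF_\FH,\\
&\nx\cdot\FU=\nx\cdot\FH=0,\qquad \FU|_{y=0}=(\pa_yH_1,H_2)|_{y=0}=\mathbf 0,
\end{aligned}\right.
\end{equation}
for the velocity $\FU$, the magnetic field $\FH=(H_1,H_2)$ and the total pressure $P$. The constants $\mu,\ka>0$ are fixed and $\vep$ is small. Prandtl's theory \cite{P} predicts a layer of thickness $\sqrt\vep$ along the wall. The question is whether such a layer is stable, with control of the dependence on $\vep$.

For the unsteady Navier--Stokes equations, Prandtl expansions are valid for analytic data \cite{SC} and for vorticity initially away from the wall \cite{Mae}, but they can fail in Sobolev spaces \cite{Gre}. In the steady case, Sobolev results were obtained in \cite{GN} over a moving plate and in \cite{GI,GZ} under the no-slip condition. On the domain $\Omega$, G\'erard-Varet and Maekawa \cite{GM} proved the stability of positive shear layers for small periods. Chen, Wu and Zhang \cite{CWZ} later treated this problem under a spectral condition, by energy and compactness methods.

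In MHD, a tangential magnetic field that does not vanish stabilizes the layer. See \cite{GP,LXY1,LXY2} for unsteady flows, and \cite{DLX,GLZ} for steady flows with a moving boundary. For \eqref{mhd}, Liu, Yang and Zhang \cite{LYZ} proved the stability of shear layers with no sign or monotonicity condition on the velocity. Theirs is the only proof of this theorem that we know, and our aim is to give a simpler one. References to statements in \cite{LYZ} are to the arXiv version.

We keep the setting of \cite{LYZ}. With $Y=y/\sqrt\vep$, the shear flow $(U_s(Y),0,H_s(Y),0)$ solves \eqref{mhd} for the force $(-\mu U_s'',0,-\ka H_s'',0)$.

\medskip
{\bf Assumptions:}
\begin{itemize}
\item $U_s,H_s\in C^3(\R_+)\cap C^1(\overline{\R_+})$ have limits $U_E,H_E$ at infinity, $U_s(0)=H_s'(0)=0$, and
\begin{equation}\label{A1}
\M:=\sum_{1\le j\le3}\sup_{Y\ge0}(1+Y)^3\big(|\pa_Y^jU_s|+|\pa_Y^jH_s|\big)<\infty.
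\end{equation}
\item For some positive constants $\gamma_0,\bar\gamma$,
\begin{equation}\label{A2}
G_s:=H_s^2-U_s^2\ge\gamma_0,\qquad |H_s|\le\bar\gamma .
\end{equation}
\end{itemize}
In particular $|H_s|\ge\sqrt{\gamma_0}$ and $|U_s|\le\bar\gamma$.

Let $\FW=(\Fu,\Fh)=(u,v,h,g)$ be the perturbation of the shear flow, and $\Ff=(\Ff_\FU,\Ff_\FH)$ that of the force. With $\Fe_1=(1,0)$, they satisfy
\begin{equation}\label{pert}
\left\{\begin{aligned}
&U_s\pa_x\Fu-H_s\pa_x\Fh+(v\pa_yU_s-g\pa_yH_s)\Fe_1+\nx P-\mu\vep\Dx\Fu\\
&\hspace{5cm}=\Fh\cdot\nx\Fh-\Fu\cdot\nx\Fu+\Ff_\FU,\\
&U_s\pa_x\Fh-H_s\pa_x\Fu+(v\pa_yH_s-g\pa_yU_s)\Fe_1-\ka\vep\Dx\Fh\\
&\hspace{5cm}=\Fh\cdot\nx\Fu-\Fu\cdot\nx\Fh+\Ff_\FH,\\
&\nx\cdot\Fu=\nx\cdot\Fh=0,\qquad (u,v,\pa_yh,g)|_{y=0}=\mathbf 0.
\end{aligned}\right.
\end{equation}
We write $f=\sum_nf_n(y)e^{inx/\varrho}$ and $\CQ_0f=f-f_0$. As in \cite{LYZ}, the force satisfies
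\begin{equation}\label{force}
\Ff=\CQ_0\Ff,\qquad \nx\cdot\Ff_\FH=0,\qquad f_{2,\FH}|_{y=0}=0.
\end{equation}

Let $Z$ be any function with $C_0^{-1}\min(y,1)\le Z(y)\le C_0\min(y,1)$. The weight used in \cite{LYZ} is of this kind, with $C_0$ independent of $\vep$. For $\mathcal O=\Omega$ or $\R_+$, put
\[
[f]_{\mathcal O}=\|f\|_{L^2(\mathcal O)}+\vep^{-\frac14}\|Z^{\frac12}f\|_{L^2(\mathcal O)}.
\]
The norm of \cite{LYZ} is then
\[
\|\FW\|_\CX=\sum_n\|\FW_n\|_{L^\infty}+\vep^{\frac14}[\pa_y\FW_0]_{\R_+}+\vep^{-\frac14}[\CQ_0\FW]_\Omega+\vep^{\frac14}[\nx\CQ_0\FW]_\Omega .
\]
We let $\CX$ be the Banach space of real $\FW$ of finite norm such that $\Fu$ and $\Fh$ are divergence free, $u=v=g=0$ on the wall, and $h_0(y)\to0$ as $y\to\infty$. Note that $v_0=g_0=0$ for $\FW\in\CX$.

\begin{theorem}\label{thm}
Let $(U_s,H_s)$ satisfy the assumptions above. There are positive constants $\delta_1$, depending only on $\mu,\ka,\gamma_0,\bar\gamma$, and $\delta_2,\delta_3,C$, depending also on $\M$ and $C_0$, with the following property. If $0<\vep<e^{-1}$, $\Ff$ satisfies \eqref{force}, and
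\begin{equation}\label{small}
0<\varrho\M^2\le\delta_1,\qquad [\Ff]_\Omega\le\delta_2\,\vep^{\frac34}|\log\vep|^{-\frac32},
\end{equation}
then \eqref{pert} has a solution $\FW\in\CX$ with $\nx^2\FW,\nx P\in L^2(\Omega)$ and
\begin{equation}\label{est}
\|\FW\|_\CX\le C\vep^{-\frac14}|\log\vep|^{\frac34}\,[\Ff]_\Omega .
\end{equation}
Moreover $C\delta_2\le\delta_3$, and this is the only solution with $\|\FW\|_\CX\le\delta_3\vep^{\frac12}|\log\vep|^{-\frac34}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{LYZ}. The hypotheses there are
\[
\varrho(\M+\M^4)\in(0,\delta_1),\qquad [\Ff]_\Omega\le\delta_2\vep^{\frac34}|\log\vep|^{-3-\eta}\quad(\eta>0),
\]
and they imply \eqref{small} because $\M^2\le\M+\M^4$. The conclusion there is \eqref{est} with the larger factor $|\log\vep|^{(3+\eta)/2}$. Under those hypotheses, every solution obeying that weaker bound lies in our ball of uniqueness.
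\end{remark}

\begin{remark}
The normalization $h_0(\infty)=0$ is implicit in \cite{LYZ}, where it enters through the formula for the zero mode. Uniqueness requires it, since $\FW=(0,0,c,0)$ solves \eqref{pert} with $\Ff=0$ for every constant $c$.
\end{remark}

The proof has four ingredients.
\begin{itemize}
\item[(a)] \underline{Good unknowns}. We use the unknowns of Liu, Xie and Yang \cite{LXY1,LXY2}, in the divergence-free form of \cite{LYZ}. We insert them only in the weak formulation for the stream functions, where they leave two scalar commutators. The first two steps of Lemma \ref{lem-L2} are versions of \cite[Lemmas 3.5 and 3.6]{LYZ}.

\item[(b)] \underline{$L^2$-coercivity without a weight}. To control the magnetic field, one would like to test the momentum equation with it. This is not allowed, because $h$ need not vanish on the wall. In \cite{LYZ} the obstacle is avoided by a weight adapted to $G_s$, and the $L^2$ norm is recovered by interpolation, which couples the weighted and unweighted estimates. We subtract from the test function an explicit corrector, in the spirit of Kato \cite{Kato}, whose thickness is chosen from the solution itself. The unweighted estimate then closes alone, and it gains a full tangential derivative. This is the main new point.

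\item[(c)] \underline{Freezing the coefficients}. Thanks to that gain, all terms that involve the variation of the profile can be moved into the force, however large they are. What remains has constant coefficients, and splits into two scalar equations.

\item[(d)] \underline{Choice of weight}. We test each scalar equation with its stream function times a concave weight, an idea taken from \cite[Lemmas 2.5 and 3.7]{LYZ}. Our weight is raised to the power $1-1/|\log\vep|$, a device familiar from extrapolation theory \cite{Yano}. The norms stay equivalent, and the extra concavity absorbs the commutator. No critical Hardy inequality is needed.
\end{itemize}
The zero mode and the contraction argument are handled as in \cite{GM,LYZ}. No result of the papers cited above is used in the proof.

Section 2 introduces the weight. Section 3 treats the linear problem, and Section 4 proves Theorem \ref{thm}. The Appendix contains a routine regularity lemma.

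\medskip
{\bf Notations.} We put $\ell=|\log\vep|>1$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $\mu,\ka,\gamma_0,\bar\gamma$. The constants $C$, and those in $\sim$, may also depend on $\M$ and $C_0$. By \eqref{small}, we have $\varrho\le C$. From now on we use the variables $(x,Y)$, a prime means $\pa_Y$, and
\[
\nabla=(\sqrt\vep\,\pa_x,\pa_Y),\qquad\np=(\pa_Y,-\sqrt\vep\,\pa_x),\qquad\Delta=\nabla\cdot\nabla .
\]
For functions of $Y$, $\ip{f}{g}=\int_0^\infty f\cdot\bar g\,dY$ and $\|f\|^2=\ip ff$. For functions of $(x,Y)$, $\|f\|^2=\sum_n\|f_n\|^2$. On a mode $n\ne0$ we write
\[
k=n/\varrho,\qquad\alpha=\sqrt\vep\,k,\qquad\nabla=(i\alpha,\pa_Y),\qquad\Delta=\pa_Y^2-\alpha^2 .
\]
Let $V=H^2(\R_+)\cap H^1_0(\R_+)$. We use the standard facts
\begin{equation}\label{basic}
\begin{gathered}
\|f\|_{L^\infty}^2\le2\|f\|\|f'\|\quad(f\in H^1),\qquad\|f/Y\|\le2\|f'\|\quad(f\in H_0^1),\\
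\|\Delta f\|^2=\|f''\|^2+2\alpha^2\|f'\|^2+\alpha^4\|f\|^2=\|\nabla^2f\|^2\quad(f\in V).
\end{gathered}
\end{equation}
The last identity also holds for $f\in H^2$ with $f'(0)=0$.

\section{Weight function}

Define
\[
w=\omega^\theta,\qquad\omega(Y)=\frac{1+Y}{1+\sqrt\vep\,Y},\qquad\theta=1-\frac1\ell,\qquad\|f\|_w=\|w^{\frac12}f\| .
\]

\begin{lemma}\label{lem-w}
We have $w(0)=1$, $w\sim1+\vep^{-1/2}Z(y)$, and
\begin{equation}\label{w1}
1\le w\le1+Y,\qquad0\le w'\le1,\qquad Y|w''|\le3,\qquad-w''\ge\frac{(w')^2}{\ell\,w}.
\end{equation}
Moreover, for $\zeta\in V$,
\begin{equation}\label{w2}
\re\ip{\zeta'}{w'\zeta}\ge\frac1{2\ell}\|w^{-\frac12}w'\zeta\|^2,\qquad\|\nabla^2\zeta\|_w\le\|\Delta\zeta\|_w .
\end{equation}
\end{lemma}

\begin{proof}
The function $\omega$ is concave and increases from $1$ to $\vep^{-1/2}$. It satisfies $\omega'\le1$, $Y\omega'\le\omega$, $Y|\omega''|\le2$ and $\omega\sim1+\vep^{-1/2}\min(y,1)$. Since $1\le\omega^{1/\ell}\le e^{1/2}$, we have $w\sim\omega$. The bounds \eqref{w1} follow from
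\[
w'=\theta\omega^{\theta-1}\omega',\qquad-w''=\theta\omega^{\theta-1}|\omega''|+\frac{1-\theta}{\theta}\,\frac{(w')^2}{w}.
\]
For \eqref{w2}, integration by parts gives $\re\ip{\zeta'}{w'\zeta}=-\frac12\int_0^\infty w''|\zeta|^2dY$ and $\|\Delta\zeta\|_w^2=\|\nabla^2\zeta\|_w^2+2\alpha^2\re\ip{\zeta'}{w'\zeta}$.
\end{proof}

By Lemma \ref{lem-w}, Parseval's identity and $dy=\sqrt\vep\,dY$, we have $[f]_{\R_+}\sim\vep^{1/4}\|f\|_w$ and $[f]_\Omega\sim\varrho^{1/2}\vep^{1/4}\|f\|_w$. We shall work with the norm
\[
\tri{\FW}=\sum_n\|\FW_n\|_{L^\infty}+\|\FW_0'\|_w+\|\CQ_0\FW\|_w+\|\nabla\CQ_0\FW\|_w .
\]
Up to equivalence, $\|\FW\|_\CX$ is the same sum with the last two terms multiplied by $\varrho^{1/2}$. Hence
\begin{equation}\label{norms}
\|\FW\|_\CX\le C\tri\FW,\qquad\tri{\FW_0}+\|\FW\|_{L^\infty}+\varrho^{\frac12}\|\nabla\FW\|_w\le C\|\FW\|_\CX .
\end{equation}

\section{Linear stability}

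In the variables $(x,Y)$, with $p=P/\sqrt\vep$, the linearized problem reads
\begin{equation}\label{lin}
\left\{\begin{aligned}
&U_s\pa_x\Fu-H_s\pa_x\Fh+\vep^{-\frac12}(vU_s'-gH_s')\Fe_1+\nabla p-\mu\Delta\Fu=\Ff_\FU,\\
&U_s\pa_x\Fh-H_s\pa_x\Fu+\vep^{-\frac12}(vH_s'-gU_s')\Fe_1-\ka\Delta\Fh=\Ff_\FH,\\
&\nabla\cdot\Fu=\nabla\cdot\Fh=0,\qquad(u,v,h',g)|_{Y=0}=\mathbf0 .
\end{aligned}\right.
\end{equation}
Call a real force $\Ff\in L^2$ \emph{admissible} if $\nabla\cdot\Ff_\FH=0$, $f_{2,\FH}|_{Y=0}=0$, and
\[
(f_{1,\FU},f_{1,\FH})_0=\Fm'\quad\text{for some }\Fm=(m_1,m_2)\in L^1(\R_+)\cap H^1_0(\R_+).
\]

\begin{proposition}\label{prop}
If $\delta_1$ is small enough and $0<\varrho\M^2\le\delta_1$, then for every admissible $\Ff$ the problem \eqref{lin} has a unique solution $\FW=\CS\Ff$ in $\CX$. It satisfies $\nabla^2\FW,\nabla p\in L^2$ and
\begin{equation}\label{lin-est}
\tri{\FW_0}\le C\big(\|\Fm\|_{L^1}+\|\Fm\|_w\big),\qquad\tri{\CQ_0\FW}\le C\varrho^{\frac12}\ell^{\frac34}\|\CQ_0\Ff\|_w .
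\end{equation}
\end{proposition}

\subsection{Estimate on zero mode}\label{sec-zero}
Here $v_0=g_0=(f_{2,\FH})_0=0$, and \eqref{lin} reduces to $-\mu u_0''=m_1'$, $-\ka h_0''=m_2'$ and $p_0'=(f_{2,\FU})_0$. The only solution with $\FW_0'\in L^2$ and $u_0(0)=h_0(\infty)=0$ is
\[
u_0=-\frac1\mu\int_0^Ym_1,\qquad h_0=\frac1\ka\int_Y^\infty m_2 .
\]
It satisfies $h_0'(0)=0$, $\FW_0''\in L^2$ and the first bound in \eqref{lin-est}.

\subsection{Estimate on non-zero mode}
Fix $n\ne0$ and drop it from the notation. By complex conjugation we may assume $k>0$. The divergence and boundary conditions give
\[
\Fu=\np\phi,\qquad\Fh=\np\psi,\qquad\Ff_\FH=\np q,\qquad\phi\in H_0^2,\quad\psi\in V,\quad q\in H^1_0,
\]
where $(\phi,\psi,q)=\frac i\alpha(v,g,f_{2,\FH})$. Testing the momentum equation with $\np\varphi$, we get
\begin{equation}\label{mom}
ik\ip{U_s\nabla\phi-H_s\nabla\psi}{\nabla\varphi}-ik\ip{U_s'\phi-H_s'\psi}{\varphi'}+\mu\ip{\Delta\phi}{\Delta\varphi}=\ip{\Ff_\FU}{\np\varphi}
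\end{equation}
for all $\varphi\in H_0^2$. The magnetic equation is $\np$ applied to
\begin{equation}\label{ind}
ik(U_s\psi-H_s\phi)-\ka\Delta\psi=q,
\end{equation}
and is equivalent to it because $\alpha\ne0$. In the next two lemmas, $\Psi=(\phi,\psi)\in H_0^2\times V$ is any solution of \eqref{mom}--\eqref{ind}.

\begin{lemma}\label{lem-L2}
If $\delta_1$ is small enough and $0<\varrho\M^2\le\delta_1$, then
\begin{equation}\label{L2}
k\|\nabla\Psi\|+k^{\frac12}\|\Delta\Psi\|\le C\|\Ff\| .
\end{equation}
\end{lemma}

\begin{proof}
Introduce the good unknowns
\[
\hps=\psi/H_s\in V,\qquad\hph=\phi-U_s\hps\in H_0^2,
\]
where $\hph'(0)=0$ because $U_s(0)=\hps(0)=0$. Set
\[
N=\|\nabla(\hph,\hps)\|,\qquad D=\|\Delta(\hph,\hps)\|,\qquad\CE=\M ND+\M^2N^2+(1+\M)\|\Ff\|N .
\]
We may assume $N>0$. By \eqref{basic}, $D\ge\alpha N$. Our goal is to show that $D^2+kN^2\lesssim\CE$.

Dividing \eqref{ind} by $-H_s$ gives
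\begin{equation}\label{ind2}
ik\hph+\ka\Delta\hps=R+r,\qquad R=-\frac q{H_s}\in H_0^1,\qquad r=-\frac\ka{H_s}(2H_s'\hps'+H_s''\hps).
\end{equation}
With $\nu=\mu/\ka$, it follows that
\begin{equation}\label{lap}
\mu\Delta\phi=\mu\Delta\hph+\nu U_s(R-ik\hph)+\tilde r,\qquad\tilde r=\nu U_sr+\mu(2U_s'\hps'+U_s''\hps).
\end{equation}
Hardy's inequality and \eqref{A1}, followed by \eqref{ind2} for the last bound, yield
\begin{equation}\label{rem}
\begin{gathered}
\|r\|+\|\tilde r\|\lesssim\M N,\qquad\|\nabla R\|+\|U_s'R\|\lesssim(1+\M)\|\Ff\|,\\
k\|U_s'\hph\|\lesssim\M D+\M^2N+(1+\M)\|\Ff\| .
\end{gathered}
\end{equation}
Substituting $\psi=H_s\hps$ and $\phi=\hph+U_s\hps$, we see that the first two terms of \eqref{mom} equal
\[
ik\ip{U_s\nabla\hph-G_s\nabla\hps}{\nabla\varphi}-ik\ip{U_s'\hph}{\varphi'}.
\]
In the third term we insert \eqref{lap} and integrate the part $\nu U_s(R-ik\hph)$ by parts. This gives
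\begin{equation}\label{mom2}
\begin{aligned}
&ik\ip{(1+\nu)U_s\nabla\hph-G_s\nabla\hps}{\nabla\varphi}+\mu\ip{\Delta\hph}{\Delta\varphi}\\
&\quad=(1-\nu)ik\ip{U_s'\hph}{\varphi'}+\nu\ip{\nabla(U_sR)}{\nabla\varphi}-\ip{\tilde r}{\Delta\varphi}+\ip{\Ff_\FU}{\np\varphi}.
\end{aligned}
\end{equation}
By \eqref{rem}, the right-hand side is $O(\CE)$ whenever $\varphi\in H_0^2$ satisfies $\|\nabla\varphi\|\lesssim N$ and $\|\Delta\varphi\|\lesssim D$.

\smallskip
\underline{Step 1: dissipation}. Take $\varphi=\hph$ in \eqref{mom2}, and pair \eqref{ind2} with $\nabla\cdot(G_s\nabla\hps)=G_s\Delta\hps+G_s'\hps'$. Using \eqref{rem} and $|G_s'|\lesssim\M$, we obtain
\begin{align*}
ik(1+\nu)\ip{U_s\nabla\hph}{\nabla\hph}-ik\ip{G_s\nabla\hps}{\nabla\hph}+\mu\|\Delta\hph\|^2&=O(\CE),\\
-ik\ip{\nabla\hph}{G_s\nabla\hps}+\ka\|G_s^{\frac12}\Delta\hps\|^2&=O(\CE).
\end{align*}
Here and in Step 2, the term containing $R$ is integrated by parts once. The terms with the factor $ik$ have a purely imaginary sum. Hence $D^2\lesssim\CE$.

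\smallskip
\underline{Step 2: velocity}. Pairing \eqref{ind2} with $\Delta\hph$ gives
\[
ik\|\nabla\hph\|^2=\ip{\ka\Delta\hps-r}{\Delta\hph}+\ip{\nabla R}{\nabla\hph}.
\]
Hence $k\|\nabla\hph\|^2\lesssim D^2+\CE\lesssim\CE$.

\smallskip
\underline{Step 3: magnetic field}. Let $\tau=\gamma_0/(2\bar\gamma^2)\le\frac12$, and define the corrector
\[
\beta(Y)=\hps'(0)\,Ye^{-\sigma Y},\qquad\sigma=\frac{D}{\tau^2N}\ge\alpha .
\]
By \eqref{basic}, $|\hps'(0)|^2\le2ND$. The squared norms of $Ye^{-\sigma Y}$ and of its first two derivatives are $\frac1{4\sigma^3}$, $\frac1{4\sigma}$ and $\frac{5\sigma}4$. Therefore
\[
\|\nabla\beta\|^2\le\frac{|\hps'(0)|^2}{2\sigma}\le\tau^2N^2,\qquad\|\Delta\beta\|^2\le2\sigma|\hps'(0)|^2\le\frac{4D^2}{\tau^2}.
\]
Thus $\varphi=\hps-\beta$ belongs to $H_0^2$, with $\|\nabla\varphi\|\lesssim N$ and $\|\Delta\varphi\|\lesssim D$. With this test function, \eqref{mom2} gives
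\[
\gamma_0k\|\nabla\hps\|^2\le\bar\gamma^2\tau kN^2+O\big(k\|\nabla\hph\|N+D^2+\CE\big).
\]
Add $\gamma_0k\|\nabla\hph\|^2$ to both sides and recall that $\bar\gamma^2\tau=\gamma_0/2$. Young's inequality and Steps 1 and 2 then give $kN^2\lesssim\CE$.

\smallskip
We have shown that $D^2+kN^2\lesssim\CE$. Since $\M^2\le\delta_1/\varrho\le\delta_1k$,
\[
\M ND+\M^2N^2\le(\sqrt{\delta_1}+\delta_1)(D^2+kN^2).
\]
These terms are absorbed if $\delta_1$ is small in terms of $\mu,\ka,\gamma_0,\bar\gamma$. So $D^2+kN^2\le C\|\Ff\|N$, and hence $kN+k^{1/2}D\le C\|\Ff\|$. Finally, Hardy's inequality gives $\|\nabla\Psi\|\le CN$ and $\|\Delta\Psi\|\le C(D+N)$. As $k^{-1}\le\varrho\le C$, this proves \eqref{L2}.
\end{proof}

For the rest of the section we write the system in matrix form. The map $\Delta:V\to L^2$ is onto, so \eqref{ind} is equivalent to its pairings with $-\Delta\chi$ for $\chi\in V$. Thus \eqref{mom}--\eqref{ind} say that, for all $\Xi=(\varphi,\chi)\in H_0^2\times V$,
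\begin{equation}\label{weak}
\ip{\mathsf K\Delta\Psi}{\Delta\Xi}+ik\ip{\mathsf A\nabla\Psi}{\nabla\Xi}+ik\ip{\mathsf B\Psi}{\Xi'}=\ip{\Ff}{\np\Xi},
\end{equation}
where the following matrices act on the two entries of $\Psi$:
\[
\mathsf K=\begin{pmatrix}\mu&0\\0&\ka\end{pmatrix},\qquad
\mathsf A=\begin{pmatrix}U_s&-H_s\\-H_s&U_s\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}-U_s'&H_s'\\-H_s'&U_s'\end{pmatrix}.
\]

\begin{lemma}\label{lem-wt}
Under the hypothesis of Lemma \ref{lem-L2},
\begin{equation}\label{wt}
k\|\nabla\Psi\|_w+k^{\frac12}\|\nabla^2\Psi\|_w\le C\ell^{\frac34}\|\Ff\|_w .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|\Ff\|_w=1$, and let $\mathsf A_E=\mathsf A(\infty)$. We may replace $(\mathsf A,\mathsf B,\Ff)$ in \eqref{weak} by $(\mathsf A_E,0,\tilde\Ff)$, where
\[
\tilde\Ff=\Ff-ik(\mathsf A-\mathsf A_E)\np\Psi-ik(\mathsf B\Psi)\Fe_1 .
\]
By \eqref{A1} and \eqref{w1}, $w^{1/2}(|\mathsf A-\mathsf A_E|+Y|\mathsf B|)\le C$. Hardy's inequality and \eqref{L2} then give $\|\tilde\Ff\|_w\le1+Ck\|\nabla\Psi\|\le C$.

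Choose a constant real matrix $\mathsf T$ with $\mathsf T^t\mathsf K\mathsf T=I$ and $\mathsf T^t\mathsf A_E\mathsf T=\operatorname{diag}(\lambda_1,\lambda_2)$. The $\lambda_j$ are real, and $|\lambda_j|\sim1$ because $|\det\mathsf A_E|\ge\gamma_0$. Take for $\Xi$ a column of $\mathsf T$ multiplied by $\varphi\in H_0^2$. We find that each entry $\zeta\in V$ of $\mathsf T^{-1}\Psi$ solves
\begin{equation}\label{scalar}
ik\lambda\ip{\nabla\zeta}{\nabla\varphi}+\ip{\Delta\zeta}{\Delta\varphi}=\ip{\FF}{\np\varphi}\qquad(\varphi\in H_0^2),
\end{equation}
where $\lambda=\lambda_j$ and, by \eqref{L2},
\begin{equation}\label{known}
\|\FF\|_w+k\|\nabla\zeta\|+k^{\frac12}\|\Delta\zeta\|\le C .
\end{equation}

Put
\[
a=\|\nabla\zeta\|_w,\qquad b=\|w^{-\frac12}w'\zeta\|,\qquad d=\|\Delta\zeta\|_w,\qquad J=\ip{\zeta'}{w'\zeta},
\]
so that $|J|\le ab$. The function $\varphi=(w-1)\zeta$ lies in $H_0^2$, since both factors vanish at $0$. For this choice,
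\begin{align*}
\ip{\nabla\zeta}{\nabla\varphi}&=a^2+J-\|\nabla\zeta\|^2,\\
\ip{\Delta\zeta}{\Delta\varphi}&=d^2-\|\Delta\zeta\|^2+\ip{\Delta\zeta}{2w'\zeta'+w''\zeta},\\
|\ip{\FF}{\np\varphi}|&\le\|\FF\|_w(a+b).
\end{align*}
By \eqref{w1} and Hardy's inequality, $\|2w'\zeta'+w''\zeta\|\le8\|\zeta'\|$. So \eqref{scalar}, \eqref{known} and $k^{-1}\le C$ give
\begin{equation}\label{key}
\big|ik\lambda(a^2+J)+d^2\big|\le C(a+b+k^{-1}).
\end{equation}
The imaginary part of \eqref{key}, together with \eqref{w2}, yields
\[
(ka)^2+\frac{(kb)^2}{2\ell}\le C(ka+kb+1).
\]
By Young's inequality, $ka\le C\ell^{1/2}$ and $kb\le C\ell$. The real part of \eqref{key} now gives
\[
kd^2\le C(k^2ab+ka+kb+1)\le C\ell^{\frac32}.
\]
Since $\|\nabla^2\zeta\|_w\le d$ by \eqref{w2}, the estimate \eqref{wt} follows.
\end{proof}

\subsection{Final estimates}
\begin{proof}[Proof of Proposition \ref{prop}]
The zero mode was treated in Section \ref{sec-zero}. Let $n\ne0$. The first two terms of \eqref{weak} define a coercive form on $H_0^2\times V$, by \eqref{basic} and because $\mathsf A$ is real and symmetric. The third term is a compact perturbation, because $\mathsf B$ tends to $0$ at infinity. Lemma \ref{lem-L2} gives uniqueness. The Lax--Milgram lemma and the Fredholm alternative therefore give existence.

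Note that $|\FW_n|=|\nabla\Psi|$, $|\nabla\FW_n|=|\nabla^2\Psi|$ and $|k|^{-1}\le\varrho\le C$. Squaring \eqref{wt} and summing over $n$, we get
\[
\|\CQ_0\FW\|_w+\|\nabla\CQ_0\FW\|_w\le C\varrho^{\frac12}\ell^{\frac34}\|\CQ_0\Ff\|_w .
\]
By \eqref{basic}, \eqref{L2} and the Cauchy--Schwarz inequality,
\[
\sum_{n\ne0}\|\FW_n\|_{L^\infty}\le C\sum_{n\ne0}|n/\varrho|^{-\frac34}\|\Ff_n\|\le C\varrho^{\frac34}\|\CQ_0\Ff\| .
\]
This proves \eqref{lin-est}. The solution is real by uniqueness.

It remains to check the regularity and the condition $h'|_{Y=0}=0$. By \eqref{ind} and \eqref{L2}, $\Delta\psi\in H_0^1$ and $\|\Delta\Fh_n\|\le C\|\Ff_n\|$. In particular $h_n'(0)=\psi''(0)=0$. Next, move the first two terms of \eqref{mom} into the force, whose norm is then at most $C\|\Ff_n\|$ by \eqref{L2}. Lemma \ref{lem-stokes} provides the pressure, with $\|\Delta\Fu_n\|+\|\nabla p_n\|\le C\|\Ff_n\|$. Summing over $n$ and using \eqref{basic}, we obtain $\nabla^2\FW,\nabla p\in L^2$.
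\end{proof}

\section{Nonlinear stability}

In the variables $(x,Y)$, the problem \eqref{pert} is \eqref{lin} with the force $\Ff+\vep^{-1/2}\CN(\FW)$, where
\[
\CN(\FW)=\big(\Fh\cdot\nabla\Fh-\Fu\cdot\nabla\Fu,\ \Fh\cdot\nabla\Fu-\Fu\cdot\nabla\Fh\big).
\]
The force $\Ff$ is admissible with $\Fm=0$, by \eqref{force}. Let $\FW\in\CX$. The magnetic part of $\CN(\FW)$ equals $\np(ug-vh)$, and $ug-vh$ vanishes on the wall. The first component of the other part equals $\nabla\cdot(h\Fh-u\Fu)$. Hence $\CN(\FW)$ is admissible, with
\[
\Fm(\FW)=(gh-vu,\ ug-vh)_0 .
\]
Since $v_0=g_0=0$, we have $\Fm(\FW)=\Fm(\CQ_0\FW)$. H\"older's inequality gives
\[
\|\CN(\FW)\|_w\le C\|\FW\|_{L^\infty}\|\nabla\FW\|_w,\qquad\|\Fm(\FW)\|_{L^1}\le C\|\CQ_0\FW\|^2,
\]
\[
\|\Fm(\FW)\|_w\le C\|\CQ_0\FW\|_{L^\infty}\|\CQ_0\FW\|_w,
\]
as well as the corresponding bilinear bounds.

By Proposition \ref{prop}, the solutions of \eqref{pert} in $\CX$ are exactly the fixed points of
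\[
\Phi(\FW)=\CS\Ff+\vep^{-\frac12}\CS\CN(\FW),
\]
and they have the stated regularity. By \eqref{lin-est}, the bounds above and $[\Ff]_\Omega\sim\varrho^{1/2}\vep^{1/4}\|\Ff\|_w$, there are constants $C_1,C_2$ such that
\begin{align*}
\tri{\Phi(0)}&\le C_1\vep^{-\frac14}\ell^{\frac34}[\Ff]_\Omega,\\
\tri{\Phi(\FW)-\Phi(\FV)}&\le C_2\vep^{-\frac12}\ell^{\frac34}\big(\tri\FW+\tri\FV\big)\tri{\FW-\FV}.
\end{align*}
Let $r_*=\vep^{1/2}\ell^{-3/4}/(4C_2)$ and $\delta_2\le1/(8C_1C_2)$. On the ball $\tri\FW\le r_*$ the map $\Phi$ has Lipschitz constant at most $\frac12$, and $\tri{\Phi(0)}\le r_*/2$ by \eqref{small}. So $\Phi$ has exactly one fixed point $\FW$ in this ball, and $\tri\FW\le2\tri{\Phi(0)}$. In view of \eqref{norms}, this proves \eqref{est}.

Finally, let $\FV\in\CX$ be a solution with $\|\FV\|_\CX\le\delta_3\vep^{1/2}\ell^{-3/4}$. By \eqref{norms}, $\varrho^{1/2}\|\CN(\FV)\|_w\le C\|\FV\|_\CX^2$. Using \eqref{norms} for $\FV_0$ and \eqref{lin-est} for $\CQ_0\FV=\CQ_0\Phi(\FV)$, we get
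\[
\tri\FV\le C\|\FV\|_\CX+\frac{r_*}2+C\vep^{-\frac12}\ell^{\frac34}\|\FV\|_\CX^2\le\Big(\frac12+C(\delta_3+\delta_3^2)\Big)r_* .
\]
For small $\delta_3$ this is at most $r_*$, and so $\FV=\FW$. We then decrease $\delta_2$ so that $C\delta_2\le\delta_3$, with $C$ as in \eqref{est}. This completes the proof of Theorem \ref{thm}.\qed

\section{Appendix}

For completeness we prove the $L^2$ regularity of the Stokes problem on one Fourier mode.

\begin{lemma}\label{lem-stokes}
Let $\alpha>0$, $\FF\in L^2$ and $\phi\in H_0^2$. Suppose that $\mu\ip{\Delta\phi}{\Delta\varphi}=\ip{\FF}{\np\varphi}$ for all $\varphi\in H_0^2$. Then $\Fu=\np\phi\in H^2$, $\mu\|\Delta\Fu\|\le3\|\FF\|$, and $\nabla p-\mu\Delta\Fu=\FF$ for some $p\in H^1$.
\end{lemma}

\begin{proof}
By the Riesz theorem there is $\chi\in H_0^1$ with $\|\nabla\chi\|\le\|\FF\|$ and $\ip{\FF}{\np\varphi}=\ip{\nabla\chi}{\nabla\varphi}$ for all $\varphi\in H_0^1$. Then $\mu\Delta\phi+\chi\in L^2$ is annihilated by $\Delta$, so it equals $ce^{-\alpha Y}$ for some constant $c$. As $\Delta\phi$ is orthogonal to $e^{-\alpha Y}$, we have $\|ce^{-\alpha Y}\|\le\|\chi\|\le\|\FF\|/\alpha$. Hence
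\[
\mu\|\Delta\Fu\|=\|\nabla(ce^{-\alpha Y}-\chi)\|\le(\sqrt2+1)\|\FF\| .
\]
The field $(E_1,E_2)=\FF+\mu\Delta\Fu\in L^2$ is orthogonal to $\np\varphi$ for all $\varphi\in H_0^2$. This means that $E_1'=i\alpha E_2$, so the field is $\nabla p$ with $p=E_1/(i\alpha)$.
\end{proof}

\end{document}
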